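\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title{Hexagonal Webs from Rational Curves and Conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pottmann, Shi and Skopenkov determined which triples of circle families on a Darboux cyclide form hexagonal webs. We replace the circles by rational curves of any degree and the cyclide by any algebraic surface. If exactly three of the curves pass through a general point, we show that the web is hexagonal if and only if it is a pull-back of a finite quotient of a model from an explicit list of seven types. From this we obtain all hexagonal webs from conics on surfaces other than planes and quadrics, with no assumption on the families, and all hexagonal triples of conic bundles on smooth del Pezzo surfaces.
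\end{abstract}

\section{Introduction}

A curved supporting structure is easier to build when its members are simple curves. If the members are to divide a surface into triangles, in the pattern of a regular triangular grid of any fineness, then the three families from which they are taken must form a \emph{hexagonal web}. This is a strong restriction, and it links architectural geometry to a classical part of differential geometry (Blaschke and Bol, 1938).

Pottmann, Shi and Skopenkov (2012) settled the case of circles on a nontrivial irreducible Darboux cyclide. They proved that three circle families form a hexagonal web, except when two of them are nonspecial paired families and the third also belongs to a pair. Their proof uses the quadratic cones through the cyclide and is tied to this class of surfaces. Geometric design, however, works with conics and with rational curves in general. Two questions arise:
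\begin{enumerate}
\item Which hexagonal webs are formed by rational curves on an algebraic surface?
\item What are the hexagonal webs from conics on a surface in projective space?
\end{enumerate}

Our main result (Theorem~\ref{main}) answers the first question for \emph{global webs}, in which exactly three curves of the algebraic families pass through a general point. The surface and the degrees of the curves are arbitrary, and the families need not be pencils. The webs on cyclides are global, and so are the hexagonal webs from straight lines. Without this condition the conclusion fails (Remark~\ref{needed}).

Theorem~\ref{conics} answers the second question for every surface of degree at least three, in any dimension and with no condition on the families. Theorem~\ref{delpezzo} gives a criterion for smooth del Pezzo surfaces of all degrees. In planes and quadrics our classification covers the global webs only.

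\subsection{Previous work}

Graf and Sauer (1924) found all hexagonal webs from lines. Wunderlich (1938) constructed hexagonal webs from circles doubly tangent to a bicircular quartic. On the sphere, Shelekhov (2007) classified those formed by three pencils of circles, Nilov (2014) found further examples, and Agafonov (2025a,b) completed the classification for polar curves of degree three. The latter are the global webs from circles on the sphere.

The work closest to ours is Lubbes (2021). He proved that three families of rational curves of minimal degree form a hexagonal web if their members pairwise meet once. He also listed the surfaces which can carry a hexagonal web from conics; such lists go back to the classification of surfaces with several families of conics by Schicho (2001). His condition is sufficient but not necessary, and his list does not describe the webs. Burau determined the hexagonal subwebs of the web of $27$ conic families on a smooth cubic surface; see the account by Pirio (2022). Diarra et al.\ (2025) showed by computer algebra that the coordinate web on $x^2+y^2+z^2+xyz=ax+by+cz+d$ is hexagonal only for the Cayley cubic. This is one case of Theorem~\ref{conics}, and we prove it by the tangency argument of Shelekhov and Agafonov.

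Two of our tools have a history of their own. The passage from a hexagonal algebraic relation to an algebraic group is familiar from Elekes and Szab\'o (2012); we carry it out with residues, in the manner of Rosenlicht (1976). Rational curves with separated variables have been studied by Avanzi and Zannier (2003) and Pakovich (2018), among others. The genus formula in Section~\ref{sec:sep} is standard there, and the curves $y^k(y-1)^l=c\,z^k(z-1)^l$ are known examples.

\medskip\noindent{\bf Overview.}
Section~\ref{sec:global} attaches an equation with separated variables to a hexagonal global web. Section~\ref{sec:sep} determines when such equations define rational curves. The classification follows in Section~\ref{sec:main}, and Section~\ref{sec:conics} applies it to conics. Section~\ref{sec:open} lists the questions left unanswered.

\section{Global webs and their equations}\label{sec:global}

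We fix the terminology in Section~\ref{ss:basic}. In Section~\ref{ss:split} we separate the three families by a finite covering, and in Section~\ref{ss:eq} we find the relation between their parameters.

\subsection{Some basic facts on webs}\label{ss:basic}

We work over $\C$; real analytic webs are included by complexification. Surfaces are irreducible and projective unless we speak of an analytic piece. A \emph{rational curve} is an irreducible curve of geometric genus zero. A \emph{M\"obius function} is a rational function of degree one.

A \emph{web} consists of three pairwise transversal holomorphic foliations in a domain. It is \emph{hexagonal} if the foliations locally have first integrals $u_1,u_2,u_3$ with nonzero differentials and $u_1+u_2+u_3=0$.

A \emph{global web} on a surface $X$ is a finite union of irreducible one-parameter algebraic families of curves, with irreducible general members, such that exactly three of the curves pass through a general point. The curves are its \emph{leaves}. The number of members of a family through a general point is its \emph{index}, and a family of index one is a \emph{pencil}. Thus the indices are $1+1+1$, $1+2$ or $3$. Near a general point the leaves form a web. Whether this web is hexagonal does not depend on the point, since the Blaschke curvature is an algebraic $2$-form.

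A global web on $X$ is a \emph{pull-back} of one on $X'$ if a dominant rational map $X\dashrightarrow X'$ takes general leaves to leaves. Such a map is locally invertible at a general point, so one web is hexagonal exactly when the other is.

A \emph{model} is a surface $Y$ in a product $B_1\times B_2\times B_3$ of smooth curves, such that the three projections define distinct pencils with irreducible general fibres $\Phi_1,\Phi_2,\Phi_3$. We denote the coordinates by $x,y,z$. A \emph{symmetry} of $Y$ is a birational automorphism which permutes the pencils, possibly trivially. If $\Gamma$ is a finite group of symmetries, the images of the fibres form a global web on $Y/\Gamma$.

\subsection{Splitting a hexagonal web}\label{ss:split}

\begin{prop}\label{split}
A hexagonal global web from rational curves is a pull-back of the web on some $Y/\Gamma$ with the following properties.
\begin{enumerate}
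\item[(a)] There are nonzero rational $1$-forms $\omega_i$ on $B_i$ with $\omega_1+\omega_2+\omega_3=0$ on $Y$. The triple is unique up to a constant factor.
\item[(b)] The group $\Gamma$ embeds in $S_3\times\C^*$, where $(\pi,\chi)$ sends $\omega_i$ to $\chi\omega_{\pi(i)}$.
\item[(c)] Let $\{i,j,k\}=\{1,2,3\}$. If $\Phi_i$ is not rational, then $\Gamma$ contains $s_i=((jk),1)$. This element acts trivially on $B_i$, and $\Phi_i/s_i$ is rational.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K=\C(X)$, with algebraic closure $\bar K$. The three leaves through the generic point of $X$ are defined over $\bar K$. Let $E_i\subset\bar K$ be the algebraic closure of the field generated by the Chow coordinates of the $i$-th leaf. It has transcendence degree one, and any nonconstant $t_i\in E_i$ is a first integral of the $i$-th foliation. Any two of $t_1,t_2,t_3$ are algebraically independent. The compositum $KE_i$ is the function field of the $i$-th leaf over $E_i$, so it has genus zero. The group $\mathrm{Gal}(\bar K/K)$ permutes the leaves and hence the fields $E_i$.

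Since the web is hexagonal, there is a local relation $\sum w_i(t_i)\,dt_i=0$ with nonzero holomorphic $w_i$. The linear relation among the $dt_i$ is unique up to a factor and has algebraic coefficients. Hence $w_i(t_i)/w_j(t_j)$ is an algebraic function of $(t_i,t_j)$. Fixing $t_j$, we see that $w_i$ is algebraic. Thus $\omega_i=w_i\,dt_i$ is a differential of $E_i$. If $\sum b_i\omega_i=0$ with $b_i\in E_i$, then $b_1=b_2=b_3\in E_1\cap E_2=\C$. This gives the uniqueness.

Consequently the Galois group acts on $(\omega_1,\omega_2,\omega_3)$ through a homomorphism to $S_3\times\C^*$. Its image $\Gamma$ is finite, because the forms are defined over a finite extension of $K$. Let $M$ be the fixed field of the kernel, and put $M_i=M\cap E_i$. The kernel fixes the Chow coordinates of each leaf, so $M_i$ is the function field of a curve $B_i$. It also fixes $\omega_i$, which is therefore a rational form on $B_i$.

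Let $Y\subset B_1\times B_2\times B_3$ be the surface with function field $M'=M_1M_2M_3$. Its general fibres are irreducible since $M_i$ is algebraically closed in $M'$. The group $\Gamma$ preserves $M'$. It acts faithfully there, because it acts faithfully on the forms. The inclusion $(M')^\Gamma\subset K$ gives a dominant map $X\dashrightarrow Y/\Gamma$ which takes leaves to leaves. This proves (a) and (b).

The Galois group of $ME_i$ over $KE_i$ embeds in $\Gamma$ by restriction to $M$. Its elements fix $M_i$ pointwise, and hence fix both the index $i$ and the form $\omega_i$. So this group is trivial or generated by $s_i$. The function field of the geometric generic fibre $\Phi_i$ is $M'E_i$. Its invariants under this group lie in $KE_i$, and so they form a rational function field over $E_i$ by L\"uroth's theorem. This proves (c).
\end{proof}

If $\Phi_1$ is not rational, then $s_1$ identifies $(B_2,\omega_2)$ with $(B_3,\omega_3)$ and becomes the interchange of $y$ and $z$. In particular $\Phi_2$ and $\Phi_3$ have the same genus. Up to renumbering, there are therefore three cases.
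\begin{itemize}
\item[(A)] All three $\Phi_i$ are rational.
\item[(B)] Only $\Phi_1$ is not rational, and $\Gamma$ contains the interchange of $y$ and $z$.
\item[(C)] No $\Phi_i$ is rational. Then $s_1,s_2,s_3$ generate a copy of $S_3$ in $\Gamma$, in which the stabilizer of $i$ acts trivially on $B_i$. It identifies the three curves $(B_i,\omega_i)$ with a single $(B,\omega)$ and acts by permuting the coordinates.
\end{itemize}

\subsection{The web equation}\label{ss:eq}

\begin{prop}\label{equation}
Either all $B_i$ are rational, or we are in case \textup{(C)}, the curve $B$ is elliptic, and $Y$ is given by $x+y+z=0$ for a suitable origin of $B$. If all $B_i$ are rational, then $Y$ satisfies
\[
f(x)+g(y)+h(z)=0\qquad\text{or}\qquad f(x)\,g(y)\,h(z)=1
\]
with nonconstant rational functions $f,g,h$. Up to a common constant factor, the $\omega_i$ are the differentials, respectively the logarithmic differentials, of $f,g,h$. In the second equation we may assume that no two of $f,g,h$ are $n$-th powers for the same $n\ge2$.
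\end{prop}

\begin{proof}
The curve $\Phi_j$ dominates $B_i$ for $j\ne i$. So the $B_i$ are rational in cases (A) and (B). In case (C), the rational curves $\Phi_1/s_1$ cover a dense subset of the symmetric square of $B$, and the Abel--Jacobi map contracts each of them. If $B$ had genus at least two, this map would be generically injective, which is impossible. If $B$ is elliptic, then $y+z$ is constant on $\Phi_1$. So $x+y+z$ is a function of $x$. By symmetry it is also a function of $y$, and hence it is constant. A change of origin makes it zero.

Now let the $B_i$ be rational. If the $\omega_i$ have no residues, they are exact, and we get the first equation. Otherwise choose a basis $c_1,\dots,c_r$ of the abelian group generated by all their residues, and write
\[
\omega_i=dR_i+\sum_\nu c_\nu\,\frac{dR_{i\nu}}{R_{i\nu}}
\]
with rational functions $R_i,R_{i\nu}$ on $B_i$. Take the residue of $\sum\omega_i=0$ along any curve $D$ in a desingularization of $Y$. This gives $\sum_\nu c_\nu\,\mathrm{ord}_D(R_{1\nu}R_{2\nu}R_{3\nu})=0$, so each of these orders vanishes. Hence $R_{11}R_{21}R_{31}$ is constant. The three factors are not all constant, since $c_1$ occurs in some residue. By uniqueness, their logarithmic differentials are proportional to the $\omega_i$. This gives the second equation.

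Suppose that $g$ and $h$ are $n$-th powers. Then $f$ is an $n$-th power in $\C(Y)$, and hence in its algebraically closed subfield $\C(x)$. We may then extract the $n$-th root of the equation. This lowers the degrees, so the process stops.
\end{proof}

Here ``algebraically closed subfield'' means algebraically closed in $\C(Y)$. We write $*$ for addition or multiplication, according to the equation at hand.

\section{Rational curves with separated variables}\label{sec:sep}

The fibres of our models are curves $g(y)*h(z)=c$ in $\PP^1\times\PP^1$. We compute their genus in Section~\ref{ss:genus} and decide when they are rational in Section~\ref{ss:pairs}. Section~\ref{ss:sym} treats their quotients by the interchange of $y$ and $z$. Throughout, $g$ and $h$ are nonconstant, of degrees $m$ and $n$, and $c$ is a general constant.

\subsection{Irreducibility and genus}\label{ss:genus}

\begin{lem}\label{irred}
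The curve $g(y)+h(z)=c$ is irreducible. So is the curve $g(y)h(z)=c$, unless $g$ and $h$ are both $e$-th powers for some $e\ge2$.
\end{lem}

\begin{proof}
If the curve is reducible, then by Bertini's theorem $g(y)*h(z)=\varphi(R(y,z))$ with rational functions $R$ and $\varphi$, where $e=\deg\varphi\ge2$. Suppose that $\varphi$ has a critical value in $\C$ (for addition) or in $\C^*$ (for multiplication). The corresponding level curve then has a multiple component. Neither $y$ nor $z$ is constant on it, since a vertical or horizontal line cannot lie in such a level. But then the differential of $g(y)*h(z)$ is nonzero at a general point of the component, a contradiction.

A map of degree at least two has at least two critical values. So $*$ is multiplication and $\varphi$ is the $e$-th power of a M\"obius function. Fixing either variable shows that $g$ and $h$ are $e$-th powers.
\end{proof}

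Let $g$ have $p$ distinct poles, of orders $\alpha_i$, and let $h$ have $q$ distinct poles, of orders $\beta_j$. Put
\begin{equation}\label{P}
P=\sum_{i,j}\gcd(\alpha_i,\beta_j),\qquad\text{so that}\qquad P\le\min(pn,qm).
\end{equation}
The genus $\gamma$ of $g(y)+h(z)=c$ satisfies
\begin{equation}\label{add}
2\gamma-2=mn+n(p-2)+m(q-2)-P.
\end{equation}
Indeed, the finite critical values of $g$ and $c-h$ are disjoint. The part of the curve on which $g$ is finite is therefore smooth. It covers $\C$ with degree $mn$ and total ramification $n(m+p-2)+m(n+q-2)$. The normalization has $P$ further points, namely $\gcd(\alpha_i,\beta_j)$ over each pair of poles. Now \eqref{add} is the Riemann--Hurwitz formula.

For an irreducible curve $g(y)=c\,h(z)$ we use the covering of $\C^*$ instead. Write $p_\infty,q_\infty,P_\infty$ for the numbers above, and $p_0,q_0,P_0$ for the same numbers formed with the zeros. The same count gives
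\begin{equation}\label{mult}
2\gamma-2=D_0+D_\infty,\qquad D_\nu=n(p_\nu-1)+m(q_\nu-1)-P_\nu .
\end{equation}

\begin{lem}\label{gcd}
Let $k+l=k'+l'=n$, where $k,l,k',l'$ are positive integers without a common divisor. If
$\gcd(k,k')+\gcd(l,l')+\gcd(k,l')+\gcd(l,k')=n+2$, then $\{k,l\}=\{k',l'\}$.
\end{lem}

\begin{proof}
Otherwise we may assume $k<k'\le l'<l$. The first two summands are coprime, and both divide $k'-k=l-l'$. Their sum is at most their product plus one, and hence at most $k'-k+1$. In the same way the last two summands add up to at most $l'-k+1$. The total is at most $n-2k+2<n+2$.
\end{proof}

\subsection{The rational case}\label{ss:pairs}

A \emph{monomial} is a nonzero integer power of a M\"obius function. From now on,
\[
A(t)=t^k(t-1)^l,\qquad k,l\ge1,\quad\gcd(k,l)=1 .
\]

\begin{lem}\label{pairs}
\textup{(a)} If $g(y)+h(z)=c$ is rational, then one of $g,h$ has degree one, or each is the square of a M\"obius function plus a constant.

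\textup{(b)} If $g(y)=c\,h(z)$ is irreducible and rational, then one of $g,h$ is a monomial, or M\"obius changes of $y$ and $z$ make $g$ and $h$ constant multiples of the same function $A^{\pm1}$.

\textup{(c)} The curve $A(y)=c\,A(z)$ is irreducible and rational.
\end{lem}

\begin{proof}
(a) With $\gamma=0$, formulas \eqref{P} and \eqref{add} give $m(n+q-2)\le2(n-1)$. If $m,n\ge2$, this forces $m=2$ and $q=1$. By symmetry $n=2$ and $p=1$.

(b) By \eqref{P},
\begin{equation}\label{D}
D_\nu\ge m(q_\nu-1)-n,\qquad D_\nu\ge n(p_\nu-1)-m,
\end{equation}
while $D_0+D_\infty=-2$. Suppose that neither function is a monomial, so that $p_0+p_\infty\ge3$ and $q_0+q_\infty\ge3$. Inverting both functions if necessary, assume $p_0\ge2$. Then $D_0\ge n-m$. If $q_\infty\ge2$, then $D_\infty\ge m-n$, which is impossible. So $q_\infty=1$ and $q_0\ge2$. The same argument with $g$ and $h$ exchanged gives $D_0\ge m-n$ and $p_\infty=1$.

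Thus $D_\infty=-\gcd(m,n)$, and $\gcd(m,n)-2=D_0\ge|m-n|$. This forces $m=n$ and $D_0=n-2$. Now \eqref{D} gives $p_0=q_0=2$, and so $P_0=n+2$. The four orders of the zeros have no common divisor, since the curve is irreducible. By Lemma~\ref{gcd}, the two zeros of $g$ have the same orders $k,l$ as those of $h$. Each function has a single pole, so both have the stated form.

(c) The functions $v_1=y/z$ and $v_2=(y-1)/(z-1)$ are birational coordinates. In them the curve reads $v_1^kv_2^l=c$.
\end{proof}

For $a\ge1$, call $h$ \emph{$a$-rational} if the curve $t^a=h(z)$ is irreducible and rational. For $a=1$ this is no condition. For $a\ge2$ it means that exactly two of the zeros and poles of $h$ have orders not divisible by $a$, and that these two orders are prime to $a$. This is because a nontrivial finite cyclic group acting on $\PP^1$ has two fixed points and acts freely elsewhere. For example, $A$ is $a$-rational exactly when $a$ divides $k$, $l$ or $k+l$.

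\subsection{The symmetric case}\label{ss:sym}

Call a nonconstant rational function $g$
\begin{itemize}
\item \emph{admissible for addition} if it has degree at most two or is a cubic polynomial in a M\"obius function;
\item \emph{admissible for multiplication} if it is not a proper power and $g=\lambda^k\mu^l$ with M\"obius functions $\lambda,\mu$ and positive integers $k,l$.
\end{itemize}

\begin{lem}\label{sym}
The curve $g(y)*g(z)=c$ is irreducible, with rational quotient by the interchange of $y$ and $z$, if and only if $g$ is admissible for $*$.
\end{lem}

\begin{proof}
Let $n=\deg g$, and suppose that the curve is irreducible with rational quotient. Then the interchange has $2\gamma+2$ fixed points on the normalization.

For addition, there are $n$ fixed points with $g(y)=c/2$. Any other fixed point lies over a point $(y_0,y_0)$, where $y_0$ is a pole, say of order $\alpha$. In a local coordinate with $g=t^{-\alpha}$, the branches there have slopes $\zeta$ with $\zeta^\alpha=-1$. The interchange replaces $\zeta$ by $1/\zeta$, so it fixes at most one branch. Hence $2\gamma+2\le n+p$. On the other hand, \eqref{P} and \eqref{add} give $2\gamma+2\ge n^2+np-4n+4$. Together these say $(n-1)(n+p-4)\le0$. So $n\le2$, or $n=3$ and $p=1$.

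For multiplication, $g$ is not a proper power, since the curve is irreducible. There are $2n$ fixed points with $g(y)^2=c$. There are no others, because at the remaining points one coordinate is a zero of $g$ and the other a pole. Let $g$ have $p$ zeros of orders $\alpha_i$ and $q$ poles of orders $\beta_j$, and put $P=\sum\gcd(\alpha_i,\beta_j)$. Formula \eqref{mult} with $h=1/g$ turns $2\gamma+2=2n$ into
\[
P=n(p+q-3)+2 .
\]
Since $P\le n\min(p,q)$, we get $p,q\le2$. If $p=q=2$, then by Lemma~\ref{gcd} the poles have the same orders $k,l$ as the zeros, and $g=\lambda^k\mu^l$. If $p+q=3$, then $g$ is a constant multiple of $A^{\pm1}$ after a M\"obius change. If $p=q=1$, then $g$ has degree one and is a product of two M\"obius functions. In every case $g$ is admissible.

Conversely, let $g$ be admissible. The curve is irreducible by Lemma~\ref{irred}. Its quotient lies in the plane with coordinates $y+z$ and $yz$. For $n\le2$ it has degree at most two there. For addition and a cubic polynomial $g$, its equation is linear in $yz$. For multiplication and $n\ge3$, the functions $v_1=\lambda(y)\lambda(z)$ and $v_2=\mu(y)\mu(z)$ define two pencils of lines. These are distinct, since otherwise $g$ would be a monomial and thus a proper power. So $v_1,v_2$ are birational coordinates, and the quotient is $v_1^kv_2^l=c$ with $\gcd(k,l)=1$.
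\end{proof}

\section{Webs from rational curves}\label{sec:main}

In this section we prove the classification, give examples, and record a consequence for pencils. In the list below, $a$ and $b$ are positive integers, $h$ is a nonconstant rational function, and $g$ is admissible for the operation in which it appears. The constant $c$ is arbitrary in the additive equations and nonzero in the multiplicative ones.

\begin{thm}\label{main}
A global web from rational curves on an algebraic surface is hexagonal if and only if it is a pull-back of the web on $Y/\Gamma$, where $\Gamma$ is a finite group of symmetries of a model $Y$ of one of the following seven types.
\begin{enumerate}
\item[(i)] Type 1: $x+y=h(z)$; or $x^ay^b=h(z)$, where $\gcd(a,b)=1$ and $h$ is both $a$-rational and $b$-rational.
\item[(ii)] Type 2: $x=y^2+z^2$; or $x^a=A(y)/A(z)$, where $a$ divides $k$, $l$ or $k+l$.
\item[(iii)] Type 3: $x^2+y^2+z^2=c$.
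\item[(iv)] Type 4: $x=g(y)+g(z)$; or $x^a=g(y)g(z)$, where $g$ is $a$-rational. The group $\Gamma$ contains the interchange of $y$ and $z$.
\item[(v)] Type 5: $A(x)=c\,A(y)A(z)$. The group $\Gamma$ contains the interchange of $y$ and $z$.
\item[(vi)] Type 6: $g(x)+g(y)+g(z)=c$; or $g(x)g(y)g(z)=c$. The group $\Gamma$ contains all permutations of $x,y,z$.
\item[(vii)] Type 7: $x+y+z=0$, where $x,y,z$ lie on an elliptic curve. The group $\Gamma$ contains all permutations of $x,y,z$.
\end{enumerate}
Each of these quotients carries a hexagonal global web from rational curves. For a web formed by three pencils, one can take a model of type 1, 2 or 3 and a cyclic group $\Gamma$.
\end{thm}

\begin{proof}
Let the web be hexagonal. Take $Y$ and $\Gamma$ from Proposition~\ref{split}. If some $B_i$ is not rational, Proposition~\ref{equation} gives type 7. Otherwise it gives an additive or multiplicative equation in $f(x),g(y),h(z)$. By Lemma~\ref{irred}, a general fibre $\Phi_1$ is a whole level curve of $g(y)*h(z)$, and likewise for $\Phi_2$ and $\Phi_3$. We use M\"obius changes of the variables freely.

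\smallskip\noindent{\it Case (A).} Lemma~\ref{pairs} applies to each pair of the three functions. Consider first the additive equation. If at most one function has degree greater than one, we get type 1. If two or three do, then all of these are squares plus constants, and we get type 2 or type 3.

Now consider the multiplicative equation. If two functions are monomials, it reads $x^ay^b=h(z)$. Its fibres are irreducible and rational precisely under the conditions of type 1. If only $f$ is a monomial, Lemma~\ref{pairs}(b) applied to $g$ and $1/h$ gives $x^a=A(y)/A(z)$. Since $\Phi_3$ is irreducible and rational, $A$ is $a$-rational. This is type 2.

Suppose that no function is a monomial. By Lemma~\ref{pairs}(b), in each of the three pairs one function has two zeros and one pole, while the other has one zero and two poles. This is impossible for three functions.

\smallskip\noindent{\it Case (B).} The interchange takes $\omega_2$ to $\omega_3$. So $h$ and $g$ differ by an additive, respectively multiplicative, constant, which we absorb into $f$. By Proposition~\ref{split}(c) and Lemma~\ref{sym}, $g=h$ is admissible. Lemma~\ref{pairs} applies to the pair $f,g$, because $\Phi_3$ is rational.

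In the additive equation, $g$ is neither of degree one nor a square plus a constant, since $\Phi_1$ is not rational. So $f$ has degree one, and we get type 4. In the multiplicative equation, $g$ is not a monomial, since an admissible monomial has degree one. If $f$ is a monomial, we get type 4 again. Otherwise $1/f$ and $g$ are constant multiples of the same $A^{\pm1}$, which gives type 5.

\smallskip\noindent{\it Case (C).} The three forms agree, so $f,g,h$ agree up to constants. The common function is admissible by Lemma~\ref{sym}. This is type 6.

\smallskip
If the web consists of three pencils, the Galois group in the proof of Proposition~\ref{split} fixes each leaf. Then $\Gamma\subset\C^*$ is cyclic and contains no $s_i$, so we are in case (A).

For the converse, each listed equation takes the form $u_1+u_2+u_3=0$ after passing, where necessary, to logarithms or elliptic integrals. So the model, its quotients and their pull-backs are hexagonal. In types 1--6 the general fibres are irreducible by Lemma~\ref{irred}. The stated conditions and Lemmas~\ref{pairs}(c) and~\ref{sym} show that each fibre is rational or has a rational quotient by an interchange contained in $\Gamma$. In type 7 a fibre is an elliptic curve on which the interchange acts by $y\mapsto-x-y$, again with rational quotient. Hence the leaves in $Y/\Gamma$ are rational.
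\end{proof}

\begin{exmp}
The quotient of a model of type 7 by $S_3$ is the plane with the Graf--Sauer web dual to a smooth cubic. Type 6 with $g(t)=t^3$ gives a different planar web. The conics
\[
t^3-3\xi t^2+(\eta+3\xi^2)\,t-3\xi\eta=0
\]
in the $(\xi,\eta)$-plane form a family of index three. By Newton's identities, the parameters of the three conics through a point satisfy $t_1^3+t_2^3+t_3^3=0$, so the web is hexagonal. The conics share only one point, and thus the web is not a projective image of a web from circles.
\end{exmp}

\begin{rem}\label{needed}
Theorem~\ref{main} fails for three local branches chosen from families whose indices add up to more than three. Take any rational functions $g,h$ of degree at least two, and map $(y,z)$ to $(g(y)+h(z),\,y+z)$. The images of the curves $y=\mathrm{const}$ and $z=\mathrm{const}$ are rational. Together with the vertical lines they locally form a hexagonal web, whose parameters satisfy $x=g(y)+h(z)$. So nothing restricts $g$ and $h$ in that setting.
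\end{rem}

\begin{lem}\label{pencils}
Let morphisms $x,y,z$ from a smooth surface $S$ to $\PP^1$ define a hexagonal web of three pencils of rational curves, with fibre classes $F_1,F_2,F_3$. Suppose that $F_2\cdot F_3=1$, or that all fibres of $x$ are reduced. Then, after M\"obius changes and a permutation, the functions $x,y,z$ themselves satisfy an equation of type 1, 2 or 3.
\end{lem}

\begin{proof}
We use the notation from the proof of Proposition~\ref{split} and show that $\Gamma\subset\C^*$ is trivial. It acts faithfully on each $M_i$, with invariant fields $\C(x),\C(y),\C(z)$. Write $\omega_2=w_2(y)\,dy$ and $\omega_3=w_3(z)\,dz$. The ratio $w_2/w_3$ is invariant, so it lies in $K$. If $F_2\cdot F_3=1$, then $K=\C(y,z)$. Fixing $z$ shows that $w_2$ is rational, and so $\Gamma$ is trivial.

Now suppose that $n=|\Gamma|>1$ and that the fibres of $x$ are reduced. After M\"obius changes, $M_1=\C(x^{1/n})$, $M_2=\C(y^{1/n})$ and $M=K(x^{1/n})$. So $M/K$ is totally ramified along every component of the fibre $x=0$, and $\Gamma$ acts trivially on the residue field there. As $\Gamma$ multiplies $y^{1/n}$ by nontrivial roots of unity, $y$ equals $0$ or $\infty$ on each such component. Hence $F_1\cdot F_2=0$, which is impossible for distinct pencils.
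\end{proof}

\section{Webs from conics}\label{sec:conics}

Section~\ref{ss:conics} treats embedded surfaces of degree at least three, and Section~\ref{ss:dp} treats smooth del Pezzo surfaces. For standard facts on del Pezzo surfaces and surfaces of minimal degree we refer to Dolgachev (2012, Chapter~8). We also need the following theorem of Graf and Sauer (1924): \emph{a web from straight lines in the plane is hexagonal if and only if its lines belong to one cubic curve, possibly reducible, in the dual plane.}

\subsection{Surfaces of degree at least three}\label{ss:conics}

Below, the centre of a linear projection may meet the surface, and projective transformations count as projections.

\begin{thm}\label{conics}
Consider a web from arcs of lines or conics on an analytic piece of a surface in $\PP^n$ which is not part of a plane or of a quadric surface. The web is hexagonal if and only if it is a piece of a linear projection of one of the following webs. In \textup{(b)--(d)} and \textup{(f)} the leaves are the level curves of $x,y,z$.
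\begin{enumerate}
\item[(a)] The image of a Graf--Sauer web on the Veronese surface in $\PP^5$.
\item[(b)] The web on an irreducible hyperplane section of the Segre variety $\PP^1\times\PP^1\times\PP^1\subset\PP^7$.
\item[(c)] The web on one of the quartic surfaces
\[
(1:z:z^2:qx:qxy),\quad y=x+p/q;\qquad\quad(1:z:z^2:q/x:px),\quad y=xp/q,
\]
where $p(z)/q(z)$ is a rational function of degree two in lowest terms.
\item[(d)] The web on the cubic surface $(U:zU:V:yV)$, where $U=y^2-1$, $V=z^2-\varepsilon$, $\varepsilon\in\{0,1\}$ and $x=U/V$.
\item[(e)] The web cut on a cubic surface by the planes through three of its lines which meet at a smooth point.
\item[(f)] The web on the Cayley cubic $x^2+y^2+z^2+xyz=4$.
\end{enumerate}
\end{thm}

\begin{proof}
We first check the listed webs. Substitution shows that their leaves have degree at most two. The webs (a), (c) and (d) are visibly hexagonal. In (b) we may write $y=(N_0+zN_1)(x)$, where $2\times2$ matrices act as M\"obius functions and $N_0$ is invertible. Make $N_0$ the identity and bring $N_1$ to Jordan form. After a M\"obius change of $z$, the equation becomes $y=xz$ or $y=x+z$. The web (e) is the pull-back of three pencils of lines under projection from the common point. In (f), put $(x,y,z)=-2(\cos u_1,\cos u_2,\cos u_3)$ with $u_1+u_2+u_3=0$.

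For the other direction we reduce to pencils on a weak del Pezzo surface and then go through their intersection numbers.

\smallskip\noindent{\it Algebraicity.} Shrink the domain so that each leaf of the first foliation meets each leaf of the second exactly once. Choose $2d+1$ leaves from each. A form of degree $d$ which vanishes at their $(2d+1)^2$ intersection points vanishes on the chosen leaves of the first foliation. It then vanishes on all leaves of the second. So the Hilbert function of the Zariski closure $X$ is at most $(2d+1)^2$, and $X$ is a surface.

Let $S$ be the minimal desingularization of the normalization of $X$, and let $L$ be the hyperplane class. Then $L^2\ge3$, and no $(-1)$-curve $E$ has $L\cdot E=0$. A general leaf lifts to a smooth rational curve $C$ with
\[
C^2\ge0,\qquad L\cdot C\le2,\qquad K_S\cdot C=-2-C^2 .
\]
The surface $S$ is rational, since it carries two transversal families of rational curves. Therefore $h^0(K_S+L)$ equals the genus of a general member of $|L|$.

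\smallskip\noindent{\it Sectional genus zero.} Here $X$ is a projection of a surface of minimal degree. This is the Veronese surface or a rational normal scroll $S(a,b)$ with $0\le a\le b$ and $a+b\ge3$. A moving curve on the scroll which is not a ruling has degree at least $b$, so $b=2$. The scroll $S(2,2)$ has only two families of curves of degree at most two. The scroll $S(1,2)$ is the projection of the Veronese surface from one of its points. On it, as on the Veronese surface, the moving lines and conics are images of lines of $\PP^2$. The Graf--Sauer theorem gives (a).

\smallskip\noindent{\it Positive sectional genus.} Let $D\in|K_S+L|$. From $0\le D\cdot C=L\cdot C-2-C^2$ we get $L\cdot C=2$, $C^2=0$ and $D\cdot C=0$. So the three foliations are pencils of conics without base points on $S$. Denote their classes by $F_1,F_2,F_3$ and their parameters by $x,y,z$.

A curve $E$ with $D\cdot E<0$ would satisfy $E^2<0$ and $K_S\cdot E<-L\cdot E\le0$. It would be a $(-1)$-curve with $L\cdot E=0$. So $D$ is nef. As $D\cdot(F_1+F_2)=0$ and $(F_1+F_2)^2>0$, the Hodge index theorem gives $D=0$. Thus $L=-K_S$, and $X$ is a projection of the image of $S$ under $H^0(S,-K_S)$, the space of regular bivector fields.

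The index theorem also gives $2(F_i\cdot F_j)L^2\le16$. So each $F_i\cdot F_j$ is $1$ or $2$. If one of these numbers is $1$, then $x,y,z$ generate $\C(S)$, and the degree of their equation in each variable is the intersection number of the other two pencils. Moreover, Lemma~\ref{pencils} applies.

\smallskip\noindent{\it Intersection numbers $1,1,1$.} The map $(x,y,z)$ is a birational morphism onto a trilinear surface $Y$. The normal forms $y=xz$ and $y=x+z$ show that $Y$ is normal. Its anticanonical bundle is $\mathcal O(1,1,1)$. Regular bivector fields on $S$ give sections of this bundle, and these are trilinear forms. We obtain (b).

\smallskip\noindent{\it Intersection numbers $1,1,2$.} Let $F_1\cdot F_2=2$. The equations of types 1--3 with these degrees can be written as $y=x+h(z)$ or $y=xh(z)$, where $h=p/q$ has degree two. (This includes the equation of type 1 with $(a,b,\deg h)=(2,1,1)$, after renaming the variables.) Both $(x,z)$ and $(y,z)$ are birational morphisms onto $\PP^1\times\PP^1$. So a regular bivector field is
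\[
\theta=(\alpha x^2+\beta x+\delta)\,\partial_x\wedge\partial_z
\]
with polynomials $\alpha,\beta,\delta$ in $z$ of degree at most two, and it has the same shape in $(y,z)$. Regard these polynomials and $p,q$ as binary quadratic forms.

For $y=x+h$, the coefficients in $(y,z)$ are $\alpha$, $\beta-2\alpha h$ and $\alpha h^2-\beta h+\delta$. They are quadratic forms only if $\alpha=\lambda q$ and $\beta=\lambda p+\mu q$ with constants $\lambda,\mu$. Thus the coefficient of $\theta$ is a combination of $1,z,z^2,qx,qxy$. For $y=xh$, the new coefficients are $\alpha/h$, $\beta$ and $\delta h$. Hence $\alpha=\lambda p$ and $\delta=\mu q$. After dividing by $x$ we get a combination of $1,z,z^2,q/x,px$. In both cases we obtain (c).

\smallskip\noindent{\it Intersection numbers $1,2,2$.} Let $F_2\cdot F_3=1$. The possible equations are
\[
x=y^2+z^2\qquad\text{and}\qquad x=\frac{y^2-1}{z^2-\varepsilon},\quad\varepsilon\in\{0,1\}.
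\]
The value $\varepsilon=1$ comes from type 2 with $a=k=l=1$. The value $\varepsilon=0$ comes from type 1 with $(a,b,\deg h)=(2,1,2)$, because a $2$-rational function of degree two is $(t^2-1)^{\pm1}$ up to a M\"obius change and a constant factor. The birational morphism $(y,z)\colon S\to\PP^1\times\PP^1$ blows up all base points of the pencil $x$, including the infinitely near ones.

For $x=y^2+z^2$, the general members of the pencil have a node at $(\infty,\infty)$ with the same two tangents. The exceptional curve over this point then has self-intersection at most $-3$ in $S$. This is impossible, as $-K_S$ is nef.

For the other equation, write a regular bivector field as $f\,\partial_y\wedge\partial_z$, with $f$ of bidegree at most $(2,2)$. A bivector field lifts regularly to a blow-up only if it vanishes at the centre. The base point $(\infty,\infty)$ shows that $f$ has no term $y^2z^2$. The finite base points form the scheme $U=V=0$, which consists of four points, or of two points with a tangent direction at each. So $f$ lies in the ideal $(U,V)$. The polynomials of bidegree at most $(2,2)$ in this ideal are spanned by $U,zU,V,yV,UV$, and the last one is excluded. We obtain (d).

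\smallskip\noindent{\it Intersection numbers $2,2,2$.} The class $N=F_1+F_2+F_3$ has $N^2=12$ and $N\cdot L=6$. By the index theorem, $L^2=3$ and $N=2L$. So $X$ is a normal cubic surface in $\PP^3$ with finitely many lines, and $F_i$ is cut by the planes through a line $l_i$. We have $L=F_i+D_i$, where $D_i$ consists of the strict transform of $l_i$ and contracted curves. Since $D_1+D_2+D_3=L$, the three lines form a plane section. Send that plane to infinity, so that $x,y,z$ become affine linear functions.

If the lines are concurrent, the projection from their common point has degree $F_1\cdot F_2=2$. So that point is smooth, and we obtain (e). Otherwise $x,y,z$ are affine coordinates. The equation of $X$ has cubic part $xyz$ and degree two in each variable. Translations and scalings bring it to the form
\[
x^2+y^2+z^2+xyz=ax+by+cz+d .
\]
Its discriminant with respect to $z$ is $\Delta=(xy-c)^2-4(x^2+y^2-ax-by-d)$. Each component of $\Delta=0$ lifts to a curve in $X$ on which $2z=c-xy$ and $dx\wedge dy$ vanishes.

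Suppose that none of $x,y,z$ is constant on such a curve. At a general point of it, $X$ is smooth, and the algebraic coefficients in $w_1(x)\,dx+w_2(y)\,dy+w_3(z)\,dz=0$ are holomorphic and nonzero. Then $dx,dy,dz$ are all proportional there, which is impossible. If only $z$ is constant, the component is a hyperbola $xy=\mathrm{const}$, but $\Delta$ does not vanish identically on any such hyperbola. Hence every component is a vertical or horizontal line, and $\Delta=\Delta_1(x)\Delta_2(y)$. Comparing the coefficients of $x^2$ and $y^2$ gives $\Delta=(x^2-4)(y^2-4)$. Thus $a=b=c=0$ and $d=4$, which is (f).
\end{proof}

\begin{rem}
In the spherical model a Darboux cyclide is a quartic surface in $\PP^4$. Nonspecial paired circle families have intersection number two, and all other pairs have intersection number one. So the webs of Pottmann, Shi and Skopenkov (2012) are projections of (b) and (c). A surface in (c) lies on the quadratic cone of rank three given by the first three coordinates, and the planes of this cone cut out the curves $z=\mathrm{const}$. These curves form the single family in their classification.
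\end{rem}

\subsection{Smooth del Pezzo surfaces}\label{ss:dp}

On a smooth del Pezzo surface, each singular fibre of a conic bundle is reduced and consists of two lines, that is, two $(-1)$-curves, which meet once. Nothing else about the degree enters the next result, so it includes degrees one and two.

\begin{thm}\label{delpezzo}
Three distinct conic bundles $F_1,F_2,F_3$ on a smooth del Pezzo surface form a hexagonal web if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $F_i\cdot F_j=1$ for all $i\ne j$;
\item[(b)] $F_1=l_2+l_3$, $F_2=l_1+l_3$ and $F_3=l_1+l_2$ for three lines which pass through a common point and satisfy $l_i\cdot l_j=1$ for $i\neq j$.
\end{enumerate}
\end{thm}

\begin{proof}
Let the web be hexagonal. By Lemma~\ref{pencils}, the parameters satisfy an equation of type 1, 2 or 3. Each curve in the normalization of this model has a curve of the surface above it, and orders of vanishing are multiplied by a positive integer. So the fibres of the normalized model are also reduced, with at most two components. This excludes most of the equations.
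\begin{itemize}
\item For $x+y=h(z)$, the fibre $x=\infty$ contains a curve on which $z$ varies. It also contains one curve for each pole of $h$, with multiplicity the order of that pole. So $\deg h=1$.
\item For $x^ay^b=h(z)$, the curve $x=0$, $y=\infty$ has multiplicities $b$ and $a$ in the two fibres. So $a=b=1$. The same argument as before, with the zeros of $h$, gives $\deg h=1$.
\item For $x=y^2+z^2$, the fibre $x=\infty$ has the double component $y=\infty$. For $x^a=A(y)/A(z)$, the fibre $x=0$ has components over $y=0$, $y=1$ and $z=\infty$.
\item For type 3, the fibre $x=\infty$ has two components on which $y$ varies and two on which $z$ varies.
\end{itemize}
So the equation can be written as $xyz=1$ or $x+y+z=0$.

For $xyz=1$, let $D_{ij}$ be a curve on which the $i$-th parameter is $0$, the $j$-th is $\infty$, and the remaining one varies. Each fibre over $0$ or $\infty$ contains two of these six curves and is therefore their sum. In particular they are lines, and $F_1=D_{12}+D_{13}$, $F_2=D_{12}+D_{32}$. The curves $D_{13}$ and $D_{32}$ are disjoint, as they lie in different fibres of $z$. Hence $F_1\cdot F_2=-1+1+1=1$. By symmetry we get (a).

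For $x+y+z=0$, let $l_i$ be a curve on which the $i$-th parameter varies and the other two are infinite. In the same way, the fibres over $\infty$ are $l_2+l_3$, $l_1+l_3$ and $l_1+l_2$. The restriction of $x/y$ to $l_3$ has divisor $(l_1\cap l_3)-(l_2\cap l_3)$. It equals $-1$, because $x+y$ has no pole along $l_3$. So the two points coincide, and we get (b).

Conversely, in (a) the equation is trilinear, and so the web is hexagonal, as in Theorem~\ref{conics}(b). In (b), choose the parameters with poles along the three given fibres. Then $x/y$ is a nonzero constant on $l_3$, and we scale it to $-1$. The polar divisor of $x+y$ is now at most $l_1+l_2$. So $x+y$ is an affine function of $z$, and the web is hexagonal.
\end{proof}

\begin{exmp}
This gives an analogue of Wunderlich's theorem for a smooth plane quartic. The double plane branched along the quartic is a del Pezzo surface of degree two. Its $126$ conic bundles project to conics which touch the quartic four times, and they give a $126$-web near a general point of the plane. The classes $F+K_S$ are the roots of $E_7$, and $F\cdot F'=1$ means that two roots make an angle of $60^\circ$. So (a) holds for $126\cdot32\cdot15/6=10080$ triples. Three concurrent bitangents meet off the quartic and lift to two configurations (b), and every configuration (b) arises in this way. If there are $\tau$ triples of concurrent bitangents, exactly $10080+2\tau$ of the $3$-subwebs are hexagonal.
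\end{exmp}

\section{Related studies and open problems}\label{sec:open}

The results above leave several matters unsettled.
\begin{itemize}
\item In the plane and on quadrics, a family of conics can have any index. We have not classified the hexagonal webs formed by three branches of families whose indices add up to more than three. The preceding example and Remark~\ref{needed} give webs of this kind.
\item Theorem~\ref{main} describes webs up to pull-back. It would be useful to list the finite coverings of each quotient $Y/\Gamma$ on which the leaves remain rational. Case (e) of Theorem~\ref{conics} is such a covering.
\item Our normal forms are complex. For design purposes one would like to have their real forms, and to know which of them carry discrete webs that close up around the surface.
\end{itemize}

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Agafonov, S.I., 2025a. Hexagonal circular 3-webs with reducible polar curves of degree three. SIGMA 21, 043.

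Agafonov, S.I., 2025b. Hexagonal 3-webs of circles with polar twisted cubic. arXiv:2507.12139.

Avanzi, R.M., Zannier, U.M., 2003. The equation $f(X)=f(Y)$ in rational functions $X=X(t)$, $Y=Y(t)$. Compositio Math. 139, 263--295.

Blaschke, W., Bol, G., 1938. Geometrie der Gewebe. Springer, Berlin.

Diarra, K., Diaw, A.A., Loray, F., Tangue Ndawa, B., 2025. Character varieties, hexagonal 3-webs and Hess connection. arXiv:2507.07542.

Dolgachev, I.V., 2012. Classical Algebraic Geometry: A Modern View. Cambridge University Press.

Elekes, G., Szab\'o, E., 2012. How to find groups? (and how to use them in Erd\H{o}s geometry?). Combinatorica 32, 537--571.

Graf, H., Sauer, R., 1924. \"Uber dreifache Geradensysteme in der Ebene, welche Dreiecksnetze bilden. Sitzungsber. Bayer. Akad. Wiss., Math.-Naturw. Abt., 119--156.

Lubbes, N., 2021. Webs of rational curves on real surfaces and a classification of real weak del Pezzo surfaces. J. London Math. Soc. 103; arXiv:1807.05881.

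Nilov, F.K., 2014. On new constructions in the Blaschke--Bol problem. Sb. Math. 205, 1650--1667.

Pakovich, F., 2018. On algebraic curves $A(x)-B(y)=0$ of genus zero. Math. Z. 288; arXiv:1505.01007.

Pirio, L., 2022. Webs by conics on del Pezzo surfaces and hyperlogarithmic functional identities. arXiv:2212.02556.

Pottmann, H., Shi, L., Skopenkov, M., 2012. Darboux cyclides and webs from circles. Comput. Aided Geom. Design 29, 77--97; arXiv:1106.1354.

Rosenlicht, M., 1976. On Liouville's theory of elementary functions. Pacific J. Math. 65, 485--492.

Schicho, J., 2001. The multiple conical surfaces. Beitr\"age Algebra Geom. 42, 71--87.

Shelekhov, A.M., 2007. Classification of regular three-webs formed by pencils of circles. J. Math. Sci. 143, 3607--3629.

Wunderlich, W., 1938. \"Uber ein besonderes Dreiecksnetz aus Kreisen. Sitzungsber. Akad. Wiss. Wien 147, 385--399.

\endgroup
\end{document}
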